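\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mse}{\operatorname{MSE}}
\renewcommand{\hat}{\widehat}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs for matrix completion]{Short proofs of consistency for
matrix completion with data-dependent missingness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each entry of a large low rank matrix is observed with a
probability that is an unknown function of its value. Bhattacharya and
Chatterjee proved that the matrix can be estimated consistently by singular
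value thresholding and, if there is no noise, by nuclear norm minimization.
Their proofs use regularity-type block decompositions, graph limits, and a
sharp tail bound for the norm of a random matrix. We give short,
self-contained proofs of both theorems that use none of these. The tools are
the duality of the operator and nuclear norms, the Weierstrass approximation
theorem, and a count of closed walks of fixed length. The Lipschitz assumption
in the first theorem is weakened to continuity.
\end{abstract}

\maketitle

\section{Introduction}
Consider an unknown $m\times n$ matrix $M=(m_{ij})$, of which we see only some
entries, perhaps corrupted by noise. The quality of an estimate
$\hat M=(\hat m_{ij})$ is measured by
\[
\mse(\hat M):=\frac{1}{mn}\,\ee\sum_{i,j}(\hat m_{ij}-m_{ij})^2,
\]
and estimators for a sequence of such problems are called consistent if this
quantity tends to zero. For a low rank matrix sampled uniformly at random, two
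standard methods are nuclear norm minimization~\cite{cr} and universal singular
value thresholding (USVT)~\cite{usvt}. For models in which the missing pattern
depends on the data, see for instance \cite{mc,adss,cnxz}.

Bhattacharya and Chatterjee~\cite{bc} studied the model in which entry $(i,j)$
is observed with probability $f(m_{ij})$, for an unknown function $f$. Their
main result is that a version of each method remains consistent. For USVT, they
approximate $M$ by a block matrix using \cite[Lemma 2]{c19} and then apply the
main theorem of \cite{usvt}, which rests on a sharp tail bound for the norm of
a random matrix. For nuclear norm minimization, they prove a regularity lemma,
construct a limit of the matrices by a martingale argument, show that the
missing patterns converge in cut distance, and apply the two main theorems of
\cite{c19}. We know of no later simplification of these proofs.

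In this note we prove both theorems from first principles. Apart from basic
linear algebra and probability, we quote only the Weierstrass approximation
theorem. There are three simplifications. First, the whole graph limit argument
is replaced by one matrix inequality, Lemma~\ref{cubelmm}, obtained by looking
at the entries of $AA^TA$. Second, polynomial approximation replaces block
approximation. Third, the sharp norm bound is avoided by treating the large
singular values of the noise as part of the signal, after which moments of
fixed order suffice.

Several ingredients are borrowed. The estimators are those of \cite{bc}, and so
is the plan for USVT: bound two nuclear norms, threshold, and divide. The walk
count in Lemma~\ref{walklmm} is Wigner's~\cite{wigner}. The rank bound for
entrywise polynomials is standard (see \cite{alon}), and polynomial
approximation was used to obtain approximate low rank by Xu~\cite{xu} and by
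Udell and Townsend~\cite{ut}. Lemma~\ref{threshlmm} is a form of the key lemma
of \cite{usvt}; we prove it by duality, in the spirit of the analysis of soft
thresholding in \cite{klt}. Lemma~\ref{cubelmm} does the job of
\cite[Theorem 4]{c19}, and its proof is related to the familiar comparison of
cut norms with four-cycle counts~\cite{lovasz}. Spectral bounds on the error of
completion, under rank or max-norm constraints, appear in \cite{hss,fnppw}.
Under a nuclear norm constraint and random sampling, bounds of a similar kind
can be obtained from Rademacher complexities~\cite{ss}, which we do not need.

We treat only the estimation of $M$. The paper \cite{bc} also contains a remark
on finite sample bounds and a separate result on estimating $f$, and these are
not revisited here.

\section{Results}
\subsection{The problem}
The entries of $M$ lie in $[-1,1]$. The random matrix $X$ has independent
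entries in $[-1,1]$, and $\ee X=M$. The matrix $P$ is independent of $X$, and
its entries are independent Bernoulli variables with $\ee p_{ij}=f(m_{ij})$.
We observe $P$ and $Y:=P\circ X$, where $\circ$ is the entrywise product.
Write $g[M]$ for the matrix with entries $g(m_{ij})$, and put
\[
R:=\ee P=f[M],\qquad Q:=\ee Y=M\circ f[M].
\]

\subsection{Modified USVT estimator}
For $t>0$ and a matrix $A$ with singular value decomposition
$\sum_i\sigma_iu_iv_i^T$, let
\[
T_t(A):=\sum_{i:\,\sigma_i\ge t}\sigma_iu_iv_i^T.
\]
To \emph{clip} a number is to replace it by the nearest point of $[-1,1]$.
Fix $\eta\in(0,1)$ and take $t=(2+\eta)\sqrt{\max\{m,n\}}$. The estimator is
computed in two steps.
\begin{enumerate}
\item Clip the entries of $T_t(Y)$ and $T_t(P)$ to obtain $\hat Q$ and
$\hat R$.
\item Let $\hat m_{ij}$ be the clipped value of $\hat q_{ij}/\hat r_{ij}$, or
$0$ if $\hat r_{ij}=0$.
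\end{enumerate}

\subsection{Modified Cand\`es--Recht estimator}
Here $X=M$. Call a matrix \emph{feasible} if its entries lie in $[-1,1]$ and it
agrees with $M$ wherever $p_{ij}=1$. The estimator $\hat M$ is a feasible
matrix of least nuclear norm (sum of singular values). Ties may be broken by
any measurable rule.

\subsection{Consistency results}
Take a sequence of these problems, with matrices $M_k$ of size $m_k\times n_k$,
where $m_k,n_k\to\infty$. The function $f$ takes values in $[0,1]$, is the same
for all $k$, and need only be defined at numbers that occur as entries of some
$M_k$. Let $\mu_k$ be the law of a uniformly chosen entry of $M_k$. By a
\emph{limit law} we mean a weak limit of a subsequence of $\{\mu_k\}$.

\begin{thm}\label{usvtthm}
Assume that $\sup_k\rank(M_k)<\infty$, and that for each limit law $\mu$, the
function $f$ extends to a continuous map $[-1,1]\to[0,1]$ that is positive on
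the support of $\mu$. Then the modified USVT estimator satisfies
$\mse(\hat M_k)\to0$.
\end{thm}

This is \cite[Theorem 2.1]{bc}, with ``continuous'' in place of ``Lipschitz''.
The next statement is \cite[Theorem 2.4]{bc}.

\begin{thm}\label{candesthm}
Assume that $\sup_k\rank(M_k)<\infty$ and $X_k=M_k$ for all $k$, and that for
each limit law $\mu$, the function $f$ extends to a measurable map
$[-1,1]\to[0,1]$ that is positive and continuous at $\mu$-almost every point.
Then the modified Cand\`es--Recht estimator satisfies $\mse(\hat M_k)\to0$.
\end{thm}

\subsection{Proof sketch}
In both theorems it is enough to control the weighted error
$\sum r_{ij}(\hat m_{ij}-m_{ij})^2$, because few of the weights are small.

For Theorem~\ref{candesthm}, the error vanishes at the observed entries, so the
weights $R$ may be replaced by $R-P$. This matrix has small operator norm, and
Lemma~\ref{cubelmm} finishes the proof.

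For Theorem~\ref{usvtthm}, the matrices $Q$ and $R$ are uniformly close to
polynomials applied entrywise to $M$, so their nuclear norms are small. The
part of the noise above the level $(2+\eta/2)\sqrt{\max\{m,n\}}$ also has small
nuclear norm. Thresholding therefore recovers $Q$ and $R$, and the weighted
error of the ratio is bounded by the errors of the numerator and denominator.

\section{Proof of Theorem \ref{candesthm}}\label{candessec}
We write $\|A\|$, $\|A\|_F$ and $\|A\|_*$ for the operator, Frobenius and
nuclear norms, and $\langle A,B\rangle:=\sum_{i,j}a_{ij}b_{ij}$. The singular
value decomposition gives
\begin{equation}\label{basic}
|\langle A,B\rangle|\le\|A\|\,\|B\|_*,\qquad
\|A\|_*\le\sqrt{\rank(A)}\,\|A\|_F.
\end{equation}

The following reductions, and the first two lemmas, serve for both theorems.
It suffices to show that every subsequence has a further subsequence along
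which the MSE tends to zero. Since probability measures on $[-1,1]$ form a
weakly compact set, we may assume that $\mu_k\to\mu$ weakly. Fix the extension
of $f$ provided for $\mu$. In either theorem, it is positive and continuous
$\mu$-almost everywhere. Transposing where necessary, we may also assume that
$m_k\le n_k$. Let $K\ge1$ be a bound on the ranks. From now on we drop the
index $k$ from matrices and dimensions, and $o(\cdot)$ refers to $k\to\infty$.

\begin{lmm}\label{weightlmm}
If $\hat M$ has entries in $[-1,1]$ and
$\ee\sum_{i,j}r_{ij}(\hat m_{ij}-m_{ij})^2=o(mn)$, then $\mse(\hat M)\to0$.
\end{lmm}
\begin{proof}
For $\delta>0$, separating the entries with $r_{ij}\le\delta$ from the rest
gives
\[
\mse(\hat M)\le4\mu_k\{f\le\delta\}
+\frac{1}{\delta mn}\,\ee\sum_{i,j}r_{ij}(\hat m_{ij}-m_{ij})^2.
\]
The set $\{f\le\delta\}$ differs from its closure only at discontinuities of
$f$, which form a $\mu$-null set. So the portmanteau theorem gives
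$\limsup\mse(\hat M)\le4\mu\{f\le\delta\}$. As $\delta\downarrow0$, this bound
tends to $4\mu\{f=0\}=0$.
\end{proof}

\begin{lmm}\label{walklmm}
Let $Z$ be an $m\times n$ matrix, $m\le n$, whose entries are independent, lie
in $[-2,2]$, and have mean zero and variance at most $1$. For each integer
$p\ge1$ there is a constant $C_p$, depending only on $p$, such that
\[
\ee\tr\bigl[(ZZ^T)^p\bigr]\le(4^p+C_p/n)\,mn^p.
\]
\end{lmm}
\begin{proof}
The left side is the sum of
$\ee(z_{i_1j_1}z_{i_2j_1}\cdots z_{i_pj_p}z_{i_1j_p})$ over closed walks
$i_1,j_1,i_2,\ldots,j_p,i_1$ that alternate between rows and columns. A walk
contributes zero if it uses some edge exactly once. Every other walk has at
most $p$ distinct edges, and hence at most $p+1$ distinct vertices.

The number of walks with at most $p$ vertices is at most $mn^{p-1}$ times a
constant depending on $p$, and each contributes at most $4^p$.

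A contributing walk with $p+1$ vertices traces a tree, crossing each edge once
away from $i_1$ and once back. Its contribution is a product of variances, so
is at most $1$. It is determined by $i_1$, by which of its $2p$ steps lead away
from $i_1$, and by the $p$ vertices that these steps reach. So there are at
most $m\,4^pn^p$ such walks.
\end{proof}

The main step is the following deterministic inequality.

\begin{lmm}\label{cubelmm}
If $Z$ and $D$ are $m\times n$ matrices with $|z_{ij}|\le1$ and
$|d_{ij}|\le2$ for all $i,j$, then
\[
\Bigl|\sum_{i,j}z_{ij}d_{ij}^2\Bigr|^3\le4\sqrt{mn}\,\|Z\|\,\|D\|_*^4.
\]
\end{lmm}
\begin{proof}
Let $A:=Z\circ D$. Each entry of $AA^TA$ has the form $x^TAy$, where $x$ is a
column of $A$ and $y^T$ is a row of $A$. The coordinates of $x$ and $y$ lie in
$[-2,2]$, so by \eqref{basic},
\[
|x^TAy|=|\langle\diag(x)Z\diag(y),D\rangle|\le4\|Z\|\,\|D\|_*.
\]
Hence $\|A\|^3=\|AA^TA\|\le\|AA^TA\|_F\le4\sqrt{mn}\,\|Z\|\,\|D\|_*$. Finally,
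$|\sum z_{ij}d_{ij}^2|=|\langle A,D\rangle|\le\|A\|\,\|D\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{candesthm}]
Let $D:=\hat M-M$ and $Z:=R-P$. Since $M$ is feasible,
$\|D\|_*\le2\|M\|_*\le2\sqrt{Kmn}$. Since $p_{ij}d_{ij}=0$ for all $i,j$,
Lemma~\ref{cubelmm} gives
\[
\frac1{mn}\sum_{i,j}r_{ij}d_{ij}^2=\frac1{mn}\sum_{i,j}z_{ij}d_{ij}^2
\le4\biggl(\frac{K^2\|Z\|}{\sqrt{mn}}\biggr)^{1/3}.
\]
By Lemma~\ref{walklmm} with $p=2$, we have $\ee\|Z\|^4\le(16+C_2)mn^2$. So by
Jensen's inequality, for a universal constant $C$,
\begin{equation}\label{rate}
\frac1{mn}\,\ee\sum_{i,j}r_{ij}d_{ij}^2\le CK^{2/3}m^{-1/12}.
\end{equation}
The right side tends to zero, and Lemma~\ref{weightlmm} applies.
\end{proof}

\section{Proof of Theorem \ref{usvtthm}}
We keep the reductions of Section~\ref{candessec}. The function $f$ is now
continuous on $[-1,1]$, so the next lemma applies to both $Q$ and $R$.

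\begin{lmm}\label{polylmm}
If $g$ is continuous on $[-1,1]$, then $\|g[M]\|_*=o(m\sqrt n)$.
\end{lmm}
\begin{proof}
Given $\ve>0$, the Weierstrass theorem provides a polynomial $h$, of degree $d$
say, with $|g-h|\le\ve$ on $[-1,1]$. Since $M$ is a sum of $K$ matrices of the
form $xy^T$, its $j$-th entrywise power is a sum of $K^j$ such matrices. Thus
$h[M]$ has rank at most $N:=1+K+\cdots+K^d$. By \eqref{basic},
\[
\|g[M]\|_*\le\|h[M]\|_*+\|(g-h)[M]\|_*
\le\sqrt{Nmn}\,\max_{[-1,1]}|h|+\ve m\sqrt n.
\]
The first term on the right is $o(m\sqrt n)$, and $\ve$ is arbitrary.
\end{proof}

\begin{lmm}\label{threshlmm}
If $0<s<t$ and $Y,S$ are any matrices with $\|Y-S\|\le s$, then
\[
\|T_t(Y)-S\|_F^2\le\frac{4t^2}{t-s}\,\|S\|_*.
\]
\end{lmm}
\begin{proof}
Write $A:=T_t(Y)=\sum_{i\in I}\sigma_iu_iv_i^T$. For $i\in I$, we have
$u_i^TSv_i\ge\sigma_i-s\ge(1-s/t)\sigma_i$. Summing and using \eqref{basic},
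\[
(1-s/t)\|A\|_*\le\Bigl\langle\sum_{i\in I}u_iv_i^T,S\Bigr\rangle\le\|S\|_*.
\]
Also, $\|A-S\|\le\|A-Y\|+\|Y-S\|\le2t$. The claim follows, because
$\|A-S\|_F^2\le\|A-S\|\,(\|A\|_*+\|S\|_*)$.
\end{proof}

\begin{lmm}\label{qrlmm}
Both $\ee\|\hat Q-Q\|_F$ and $\ee\|\hat R-R\|_F$ are $o(\sqrt{mn})$.
\end{lmm}
\begin{proof}
Let $c:=2+\eta/2$ and $s:=c\sqrt n$, and recall that $t=(2+\eta)\sqrt n$. Let
$Z:=Y-Q$ and $H:=T_s(Z)$. Since $\sigma^2\le s^{2-2p}\sigma^{2p}$ for
$\sigma\ge s$, Lemma~\ref{walklmm} gives
\[
\frac{\ee\|H\|_F^2}{mn}\le\frac{s^{2-2p}}{mn}\,\ee\tr\bigl[(ZZ^T)^p\bigr]
\le c^2(2/c)^{2p}+\frac{C_p}{n}.
\]
Letting $k\to\infty$ and then $p\to\infty$, we get $\ee\|H\|_F^2=o(mn)$.

Now take $S:=Q+H$ as the signal. Then $\|Y-S\|=\|Z-T_s(Z)\|\le s$ for every
outcome, and by Lemma~\ref{polylmm},
\[
\ee\|S\|_*\le\|Q\|_*+\sqrt m\,\ee\|H\|_F=o(m\sqrt n).
\]
Since $4t^2/(t-s)$ is a constant multiple of $\sqrt n$, Lemma~\ref{threshlmm}
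shows that $\ee\|T_t(Y)-S\|_F^2=o(mn)$. Clipping does not increase the distance
to $Q$, so
\[
\ee\|\hat Q-Q\|_F\le\ee\|T_t(Y)-S\|_F+\ee\|H\|_F=o(\sqrt{mn}).
\]
The same argument works with $P$ and $R$ in place of $Y$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{usvtthm}]
Fix $i,j$ and let $e_{ij}:=|\hat q_{ij}-q_{ij}|+|\hat r_{ij}-r_{ij}|$. On
$[-1,1]$, the functions
\[
\phi(x):=|r_{ij}x-q_{ij}|=r_{ij}|x-m_{ij}|,\qquad
\psi(x):=|\hat r_{ij}x-\hat q_{ij}|
\]
differ by at most $e_{ij}$. By its definition, $\hat m_{ij}$ minimizes $\psi$
on $[-1,1]$; this is true also when $\hat r_{ij}\le0$. Therefore
\[
r_{ij}|\hat m_{ij}-m_{ij}|=\phi(\hat m_{ij})\le\psi(\hat m_{ij})+e_{ij}
\le\psi(m_{ij})+e_{ij}\le2e_{ij}.
\]
Since $|\hat m_{ij}-m_{ij}|\le2$, the Cauchy--Schwarz inequality gives
\[
\sum_{i,j}r_{ij}(\hat m_{ij}-m_{ij})^2\le4\sum_{i,j}e_{ij}
\le4\sqrt{mn}\,\bigl(\|\hat Q-Q\|_F+\|\hat R-R\|_F\bigr).
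\]
The right side has expectation $o(mn)$ by Lemma~\ref{qrlmm}, and
Lemma~\ref{weightlmm} applies.
\end{proof}

\begin{remark}
The same proofs allow the rank to grow. If $K=m^{o(1)}$, then the right side of
\eqref{rate} still tends to zero, and $N=o(m)$ for each fixed $d$ in the proof
of Lemma~\ref{polylmm}. The rank is used nowhere else. So both theorems hold
whenever $\rank(M_k)\le\min\{m_k,n_k\}^{o(1)}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adss} A.~Agarwal, M.~Dahleh, D.~Shah and D.~Shen.
Causal matrix completion. arXiv:2109.15154, 2021.

\bibitem{alon} N.~Alon.
Perturbed identity matrices have high rank: proof and applications.
\emph{Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem{bc} S.~Bhattacharya and S.~Chatterjee.
Matrix completion with data-dependent missingness probabilities.
\emph{IEEE Trans. Inform. Theory}, 68, 2022.
Numbering as in arXiv:2106.02290.

\bibitem{cr} E.~J.~Cand\`es and B.~Recht.
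Exact matrix completion via convex optimization.
\emph{Found. Comput. Math.}, 9:717--772, 2009.

\bibitem{usvt} S.~Chatterjee.
Matrix estimation by universal singular value thresholding.
\emph{Ann. Statist.}, 43:177--214, 2015.

\bibitem{c19} S.~Chatterjee.
A deterministic theory of low rank matrix completion.
\emph{IEEE Trans. Inform. Theory}, 66, 2020.
Numbering as in arXiv:1910.01079.

\bibitem{cnxz} X.~Chen, X.~Niu, G.~Xu and J.~Zhu.
Noisy matrix completion under informative missingness.
arXiv:2610.04859, 2026.

\bibitem{fnppw} S.~Foucart, D.~Needell, R.~Pathak, Y.~Plan and M.~Wootters.
Weighted matrix completion from non-random, non-uniform sampling patterns.
arXiv:1910.13986, 2019.

\bibitem{hss} E.~Heiman, G.~Schechtman and A.~Shraibman.
Deterministic algorithms for matrix completion.
\emph{Random Structures Algorithms}, 45:306--317, 2014.

\bibitem{klt} V.~Koltchinskii, K.~Lounici and A.~B.~Tsybakov.
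Nuclear-norm penalization and optimal rates for noisy low-rank matrix
completion. \emph{Ann. Statist.}, 39:2302--2329, 2011.

\bibitem{lovasz} L.~Lov\'asz.
\emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{mc} W.~Ma and G.~H.~Chen.
Missing not at random in matrix completion: the effectiveness of estimating
missingness probabilities under a low nuclear norm assumption.
arXiv:1910.12774, 2019.

\bibitem{ss} O.~Shamir and S.~Shalev-Shwartz.
Matrix completion with the trace norm: learning, bounding, and transducing.
\emph{J. Mach. Learn. Res.}, 15:3401--3423, 2014.

\bibitem{ut} M.~Udell and A.~Townsend.
Why are big data matrices approximately low rank?
\emph{SIAM J. Math. Data Sci.}, 1:144--160, 2019.

\bibitem{wigner} E.~P.~Wigner.
Characteristic vectors of bordered matrices with infinite dimensions.
\emph{Ann. of Math.}, 62:548--564, 1955.

\bibitem{xu} J.~Xu.
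Rates of convergence of spectral methods for graphon estimation.
arXiv:1709.03183, 2017.

\end{thebibliography}
\end{document}
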